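\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\sN}{\mathcal N}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{The length problem for the integral classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Introduction}

\medskip\noindent
We study the length problem for $GL_n(\Z)$, $Sp_{2n}(\Z)$ and $O_{n,n}(\Z)$. Given some conjugacy classes of generators, the problem is to find how many generators are needed to write a given element. We determine this number up to an additive constant which depends neither on the element nor on $n$. The answer applies to transvections and reflections, and more generally to any finite collection of classes coming from a group of fixed rank.

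Let $\Gamma_n$ be one of the three groups, and let $S$ be a finite subset of $\Gamma_k\subset\Gamma_n$, where $k\ge3$ and $S$ contains a non-scalar element of $\Gamma_k$. For $h$ in the normal closure of $S$, let $\|h\|_S$ be the least number of conjugates of elements of $S\cup S^{-1}$ whose product is $h$. For a prime power $q$, let $r_q(h)$ be the number of invariant factors of $1-h$ which are not divisible by $q$. If a word for $h$ contains $m_g$ conjugates of $g^{\pm1}$, for each $g\in S$, then
$$
r_q(h)\le\sum_{g\in S}m_g\,r_q(g)\qquad\text{for all }q.
$$
Let $\mu_S(h)$ be the least value of $\sum m_g$ permitted by these inequalities. Our main result (Theorem 4.2) is that
$$
\mu_S(h)\le\|h\|_S\le\mu_S(h)+c,
$$
with $c$ depending only on $S$. In particular, every $h\in Sp_{2n}(\Z)$, $n\ge 3$, is a product of at most $\rank(1-h)+c$ primitive transvections of the same sign, with $c$ an absolute constant. The analogous statements hold for $SL_n(\Z)$ and for reflections in $O_{n,n}(\Z)$ (Corollary 5.1). When no prime divides all the matrices $1-g$, $g\in S$, we also find the diameter up to a bounded error (Corollary 5.2). We do not determine the best value of $c$.

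Over a field, the length problem for reflections and transvections goes back to the Cartan--Dieudonn\'e theorem, and exact answers are due to Scherk \cite{Sc}, Dieudonn\'e \cite{Di} and Callan \cite{Ca}. For an arbitrary class in a finite simple group, Liebeck and Shalev \cite{LS} found the diameter up to a constant factor. Over $\Z$, the finiteness of the diameter is deduced from the bounded generation theorems of Carter and Keller \cite{CK} and Tavgen \cite{Ta}. The functions $\|\cdot\|_S$ are basic examples of the conjugation-invariant norms of \cite{BIP}. Bounds for their diameters were given by K\c{e}dra, Libman and Martin \cite{KLM} for $SL_n$, and by Trost \cite{T1,T2}, who obtained bounds linear in $n$ for $SL_n$ and $Sp_{2n}$. Those bounds are uniform over all normally generating sets of a given cardinality, which ours are not. However, they determine the diameter only up to a factor. As far as we know, the leading term was not known even for transvections, and neither was a formula with bounded error for the length of an individual element.

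Over a field one usually lowers the rank of $1-h$ by one generator at a time. Over $\Z$, such a step asks for a lattice vector on which a certain form takes a prescribed value, and there may be none. A bounded loss at each step would already change the leading term. We therefore treat all the steps together, by writing
$$
h=1-XY^{-1}X^*J,\qquad Y+\ve Y^*=X^*JX,
$$
where $J$ is the form defining $\Gamma_n$. For injective $X$ this is G.~E.~Wall's parametrization of isometries \cite{GW}, in which factorizations of $h$ come from block triangular forms of $Y$ (see also \cite{MP}). We need to allow arbitrary $X$, as in the norm correspondence of Goldberg and Shahidi \cite[\S\S1--2]{GS}.

The matrix $Y$ is rational, and modulo integers it defines a linking form on a finite group. The inequalities above allow us to change $(X,Y)$ so that this linking form contains those of the desired factors. We then adjoin a small isotropic block, which we call a pivot. With its help we split off any one of the factors, and the pivot survives in the complement. Thus one pivot serves for all the factors. What remains at the end has bounded rank, and only there do we use bounded generation. The prescription of diagonal blocks is in the spirit of Sourour's theorem \cite{So}, and reduction to bounded rank followed by bounded generation was used by Dennis and Vaserstein \cite{DV} for commutators.

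Section 1 contains notation and some lemmas on lattices. In Section 2 we set up the norm correspondence over the integers. In Section 3 we bring $Y$ to block triangular form. The main theorem is proved in Section 4, and Section 5 applies it to the classical generators and to diameters.

\section{Preliminaries}

We treat three cases together. In each we have a ring $R$ with an involution, a sign $\ve$, and a free $R$--module $L_n$ with the form $(x,y)=x^*Jy$. Here $*$ denotes conjugate transpose, and $J^*=\ve J$.
\begin{description}
\item[(L)] $R=\Z\times\Z$ with the exchange involution, $\ve=1$, $L_n=R^n$ and $J=1$.
\item[(S)] $R=\Z$, $\ve=-1$, $L_n=\Z^{2n}$, and $J$ is the sum of $n$ blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
\item[(O)] $R=\Z$, $\ve=1$, $L_n=\Z^{2n}$, and $J$ is the sum of $n$ blocks $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
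\end{description}
Let $\Gamma_n$ be the isometry group of $L_n$. In case (L) it consists of the pairs $(a,{}^ta^{-1})$, and we identify it with $GL_n(\Z)$. In the other cases it is $Sp_{2n}(\Z)$ or $O_{n,n}(\Z)$. We write $\nu$ for the rank of $L_n$ over $R$, so that $\nu$ is $n$ or $2n$. For $k\le n$ we regard $L_k$ as an orthogonal summand of $L_n$, and $\Gamma_k$ as the subgroup fixing $L_k^\perp$ pointwise. In all three cases, every Gram matrix $V^*JV$ can be written as $T+\ve T^*$, with $T$ a matrix over $R$.

Put $K=R\otimes\Q$. A matrix over $K$ is \emph{integral} if its entries lie in $R$. It is \emph{primitive} if it is integral and its columns are part of a basis. In case (L), the rank of a matrix means the larger of the ranks of its two components. For $h\in\Gamma_n$ the two components of $1-h$ have the same invariant factors, and we call these the invariant factors of $1-h$.

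\begin{deff}
For $h\in\Gamma_n$, let $r(h)=\rank(1-h)$. For a prime power $q>1$, let $r_q(h)$ be the number of invariant factors of $1-h$ which are not divisible by $q$.
\end{deff}

These numbers do not change when $n$ is increased, and $r(h)=\max_q r_q(h)$.

\begin{lemma}
The function $r_q$ is invariant under conjugation and inversion, and $r_q(h_1h_2)\le r_q(h_1)+r_q(h_2)$.
\end{lemma}

\begin{proof}
The number $r_q(h)$ is the least number of generators of the abelian group $(1-h)(\Z/q)^\nu$. This gives the invariance. Since $1-h_1h_2=(1-h_1)h_2+(1-h_2)$, the group attached to $h_1h_2$ lies in the sum of those attached to $h_1$ and $h_2$. A subgroup of a finite abelian group needs no more generators than the whole group.
\end{proof}

\begin{lemma}
{\rm(a)} If $z\in\Gamma_n$, $r(z)\le s$ and $n\ge2s$, then $z$ is conjugate to an element of $\Gamma_{2s}$.

{\rm(b)} If $n\ge5t$, every $h\in\Gamma_n$ can be written as $h=zh_0$, where $z,h_0\in\Gamma_n$, $r(z)\le10t$, and $h_0$ fixes $L_t$ pointwise.
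\end{lemma}

\begin{proof}
In all cases $L_n=\Z^n\oplus\Z^n$ as an abelian group, and $\Gamma_n$ contains $GL_n(\Z)$ acting by $(a,{}^ta^{-1})$. Any $s$ vectors of $L_n$ can be moved into $L_{2s}$ by this subgroup. Indeed, we move their first components into $\Z^s$, and then use $1\oplus GL_{n-s}(\Z)$ to move their second components into $\Z^{2s}$.

For (a), apply this to generators of the $R$--module $(1-z)L_n$, and note that $z$ fixes the orthogonal complement of that module.

For (b), apply it in $L_t^\perp$ to the projections of a basis of $hL_t$, which has at most $2t$ elements. We obtain an orthogonal summand $P\simeq L_{5t}$ containing both $L_t$ and $hL_t$. Their orthogonal complements in $P$ are unimodular of the same rank, and so are isometric in cases (L) and (S). In case (O) both are even of signature $(4t,4t)$, and so are again isometric \cite[Ch.~V]{Se}. Thus $h|L_t$ extends to an isometry $z$ of $P$. Extend $z$ by the identity on $P^\perp$.
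\end{proof}

A \emph{frame} of size $d$ is a pair of integral $\nu\times d$ matrices $E,F$ with
$$E^*JE=F^*JF=0,\qquad E^*JF=1.$$
In all cases $L_{2d}$ contains a frame of size $d$. In case (L), for $d=1$, one may take $E=(e_1,e_2)$ and $F=(e_2,e_1)$, with $e_1,e_2$ the standard basis of $\Z^2$.

\begin{lemma}
Let $(E,F)$ be a frame of size $d$, with orthogonal complement $L'$. Let $X$ and $X'$ be $\nu\times d$ matrices with columns in $L'$. Suppose that $X^*JX=X'^*JX'$, and that $X'$ is primitive. Then $u(X+E)=X'$ for some $u\in\Gamma_n$.
\end{lemma}

\begin{proof}
If $V$ has $d$ columns in $L'$, and $T$ is an integral matrix with $T+\ve T^*=-V^*JV$, then the Eichler transformation
$$
F\mapsto F,\qquad E\mapsto E+V+FT,\qquad y\mapsto y-FV^*Jy\quad(y\in L')
$$
is an isometry. The choice $V=X'-X$, $T=V^*JX$ is allowed because the two Gram matrices agree, and it sends $X+E$ to $X'+E$.

Since $X'$ is primitive and $L'$ is unimodular, there is also a $V$ with columns in $L'$ and $V^*JX'=-\ve$. A corresponding Eichler transformation for the frame $(F,\ve E)$ sends $X'$ to $X'+E$.
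\end{proof}

\section{The norm correspondence over the integers}

\begin{deff}
A \emph{pair} of size $s$ consists of an integral $\nu\times s$ matrix $X$ and a matrix $Y\in GL_s(K)$, such that $Y^{-1}$ is integral and
\begin{equation}\label{pair}
Y+\ve Y^*=X^*JX.
\end{equation}
Its \emph{norm} is $\sN(X,Y)=1-XY^{-1}X^*J$.
\end{deff}

\begin{lemma}
Let $(X,Y)$ be a pair of size $s$.

{\rm(a)} Its norm $h$ lies in $\Gamma_n$, and $r(h)\le s$.

{\rm(b)} If $P\in GL_s(K)$, then $(XP,P^*YP)$ satisfies \eqref{pair} and has the same norm. If $u\in\Gamma_n$, then $\sN(uX,Y)=uhu^{-1}$.

{\rm(c)} If $X=(X_1\ X_2)$ and $Y=\left(\begin{smallmatrix}Y_1&*\\0&Y_2\end{smallmatrix}\right)$, then $(X_1,Y_1)$ and $(X_2,Y_2)$ are pairs, and $h=\sN(X_1,Y_1)\,\sN(X_2,Y_2)$.
\end{lemma}

\begin{proof}
For any $X$ and any invertible $Y$, put $B=Y^{-1}$ and $h=1-XBX^*J$. Expanding gives
\begin{equation}\label{defect}
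h^*Jh-J=\ve JXB^*\,(X^*JX-Y-\ve Y^*)\,BX^*J.
\end{equation}
This proves (a), and (b) is immediate. In (c), equation \eqref{pair} shows that the upper right block of $Y$ is $X_1^*JX_2$. Hence
$$
Y^{-1}=\begin{pmatrix}Y_1^{-1}&-Y_1^{-1}X_1^*JX_2Y_2^{-1}\\0&Y_2^{-1}\end{pmatrix},
$$
and both assertions follow.
\end{proof}

Two pairs with $X_1^*JX_2=0$ have a \emph{direct sum} $((X_1\ X_2),Y_1\oplus Y_2)$, whose norm is the product of their norms.

Let $(X,Y)$ be a pair of size $s$. Put $M=R^s$ and $Y(x,y)=x^*Yy$. We use the same notation when $x$ and $y$ have several columns. By \eqref{pair}, the form $\lambda=Y\bmod R$ on $M$ satisfies
\begin{equation}\label{sym}
\lambda(x,y)=-\ve\,\overline{\lambda(y,x)},\qquad\text{and }\lambda(x,x)=0\text{ in case (O)}.
\end{equation}
Its right and left radicals therefore coincide, and we denote them by
$$M^\vee=Y^{-1}M=(Y^*)^{-1}M\subset M.$$
The pairing $Y:M^\vee\times M\to R$ is perfect.

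By a \emph{linking module} we mean a finite $R$--module with a nondegenerate sesquilinear form, with values in $K/R$, satisfying \eqref{sym}. We call $M/M^\vee$ the linking module of the pair. In case (L), a linking module amounts to two finite abelian groups in perfect duality. Thus, in all cases, a linking module $D$ is isomorphic as a module to $\bigoplus_iR/q_iR$, for some prime powers $q_i$. We let $a_q(D)$ be the number of $i$ with $q\mid q_i$, and $\gamma(D)$ the least number of generators of $D$.

For example, for a positive integer $N$ we have the pair
\begin{equation}\label{hyp}
X=0,\qquad Y=\frac1N\begin{pmatrix}0&1\\-\ve&0\end{pmatrix},
\end{equation}
whose norm is $1$. We denote its linking module by $\HH(N)$ and call it a hyperbolic plane.

\begin{lemma}
Every $h\in\Gamma_n$ is the norm of a pair $(X_h,Y_h)$ of size $r(h)$, in which the columns of $X_h$ are a basis of the saturation of $(1-h)L_n$. Its linking module $D_h$ satisfies $a_q(D_h)=r(h)-r_q(h)$.
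\end{lemma}

\begin{proof}
Choose $X=X_h$ as stated. The map $X^*J:L_n\to R^{r(h)}$ is surjective, because $X$ is primitive. Its kernel is $((1-h)L_n)^\perp=\ker(1-h)$. Hence $1-h=XBX^*J$, with $B$ integral and invertible over $K$. Put $Y_h=B^{-1}$. Since $X$ is injective, \eqref{defect} gives \eqref{pair}. Finally, $D_h$ is the cokernel of $B$, and the invariant factors of $B$ are the nonzero invariant factors of $1-h$.
\end{proof}

The next lemma is the usual correspondence between lattices and isotropic subgroups of a discriminant form (cf.\ \cite{Ni}). A submodule $I$ is \emph{isotropic} if $I\subset I^\perp$.

\begin{lemma}
Let $(X,Y)$ be a pair with linking module $D$, and let $I\subset D$ be isotropic. Then there is a pair $(XP,P^*YP)$ of the same size and norm whose linking module is $I^\perp/I$.
\end{lemma}

\begin{proof}
Let $M_1\subset M$ be the inverse image of $I^\perp$. It has finite index, so it is free. Let the columns of $P$ be a basis of $M_1$. If $y\in K^s$ and $Y(M_1,y)\subset R$, then $y\in M$, because $M_1\supset M^\vee$. The dual of $M_1$ is therefore the inverse image of $(I^\perp)^\perp=I$. It is contained in $M_1$, so $(P^*YP)^{-1}$ is integral, and the quotient is $I^\perp/I$.
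\end{proof}

\section{Linking modules and triangular forms}

We first show that a given linking module can be extracted from any linking module with enough cyclic factors.

\begin{lemma}
Let $N$ be an even positive integer, and let $\kappa$ be the largest exponent in its prime factorization. Let $D$ and $D'$ be linking modules with $(N/2)D'=0$. Suppose that
$$a_q(D)\ge a_q(D')+12\kappa+4$$
for every prime power $q$ dividing $N$. Then $D$ has an isotropic submodule $I$ with $I^\perp/I\simeq D'\perp D''$ and $\gamma(D'')\le2$.
\end{lemma}

\begin{proof}
Write $A\succeq A'$ if every Gram matrix of a finite family in $A'$ is also the Gram matrix of a family in $A$. It is enough to check this for one generating family of $A'$. The relation is transitive and compatible with orthogonal sums. We claim that $D\succeq D'$.

We may work with the $p$--primary parts $D_p$ and $D'_p$. Let $p^f$ be the exact power of $p$ dividing $N$. If $f=0$ then $D'_p=0$, so suppose $f\ge1$. A $p$--primary linking module is an orthogonal sum of homogeneous ones, where \emph{homogeneous of level $j$} means free over $R/p^jR$ (cf.\ \cite{CW}). We use four facts.

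(i) A homogeneous module of level $j$ is the orthogonal sum of copies of $\HH(p^j)$ and a module of rank at most $4$. In cases (L) and (O), choose dual bases or a symplectic basis. In case (S), the Gram matrix is $p^{-j}U$, with $U$ symmetric and unimodular over $\Z_p$. Every such $U$ of rank at least $5$ splits off a hyperbolic plane, also for $p=2$ \cite[\S92 and 93:18]{OM}.

(ii) If $A$ is homogeneous of level $j\ge3$, then $A\succeq A'$ for some $A'$ which is homogeneous of level $j-2$ and has the same rank. To see this, multiply a basis by $p$.

(iii) If $i\le j$, then $\HH(p^j)\succeq\HH(p^i)$. Here we multiply one basis vector by $p^{j-i}$.

(iv) If $A$ is $p$--primary, is killed by $N/2$, and has $b$ generators, then $\HH(p^f)^{\perp b}\succeq A$. Indeed, by \eqref{sym}, the Gram matrix of the generators can be written as $p^{-f}(T-\ve T^*)$ with $T$ integral. In case (S) this involves halving the diagonal, which is possible because $N/2$ kills $A$. The columns of $\binom1T$ have this Gram matrix in $\HH(p^f)^{\perp b}$.

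Use (ii) to lower all levels of $D_p$ above $f+1$ to $f$ or $f+1$. Collect the components of equal level and apply (i). We obtain an orthogonal sum $A$ of hyperbolic planes with
$$D_p\succeq A,\qquad a_q(A)\ge a_q(D)-4(f+1)\quad\text{for }q\mid p^f.$$
By (i) and (iv), there is an orthogonal sum $A'$ of hyperbolic planes, of levels at most $f$, with
$$A'\succeq D'_p,\qquad a_q(A')\le a_q(D')+8f\quad\text{for }q\mid p^f.$$
Thus $a_q(A)\ge a_q(A')$ for every power $q$ of $p$. Listing the planes in order of decreasing level and using (iii), we get $A\succeq A'$. This proves the claim.

Now choose a family in $D$ with the Gram matrix of a generating family of $D'$. Let $P$ be its span, and $I_0=P\cap P^\perp$. Then $P/I_0\simeq D'$, since both are the quotient of a free module by the radical of the same form. As $D'$ is nondegenerate, $I_0^\perp/I_0\simeq D'\perp D_1$ for some $D_1$. Let $I$ be the inverse image of a maximal isotropic submodule of $D_1$. Then $I^\perp/I\simeq D'\perp D''$, where $D''$ has no nonzero isotropic submodule.

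In cases (L) and (O) this forces $D''=0$. In case (S), the map $x\mapsto p\lambda(x,x)$ is an anisotropic quadratic form over $\mathbb F_p$ on the elements of $D''$ killed by $p$. Its dimension is at most $2$, for every $p$, so $\gamma(D'')\le2$.
\end{proof}

We next pass from an orthogonal decomposition of the linking module to a triangular form of $Y$.

\begin{deff}
A \emph{pivot} of size $d$ for a pair $(X,Y)$ is a matrix $a$ with $d$ columns in $M^\vee$, such that $Y(a,a)=0$ and the linear map
$$
\theta:M^\vee\longrightarrow R^d\oplus R^d,\qquad\theta(y)=\bigl(Y(y,a)^*,\,Y(a,y)\bigr),
$$
is surjective.
\end{deff}

Put $a'=Y^{-1}Y^*a$. Its columns lie in $M^\vee$, and $Y(y,a')^*=Y(a,y)$. Since the pairing of $M^\vee$ with $M$ is perfect, $\theta$ is surjective if and only if $(a\ a')$ is primitive. A pivot remains a pivot when we form a direct sum with another pair.

For an example, let $(E_0,F_0)$ be a frame of size $3d$, and put
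\begin{equation}\label{pivot}
Y_0=\begin{pmatrix}0&1_d&0\\0&0&1_d\\1_d&0&0\end{pmatrix},\qquad X_0=E_0+F_0Y_0.
\end{equation}
This is a pair with trivial linking module. If $a$ consists of the first $d$ basis vectors, then $a'$ consists of the last $d$. So $a$ is a pivot.

\begin{lemma}
Let $g\in\Gamma_n$, with $e=r(g)\le d$. Let $(X,Y)$ be a pair of size $s$ with a pivot of size $d$. Suppose that its linking module is $D=D_g\perp D_1$, and that $s\ge\gamma(D)+5d$. Then, in a suitable basis of $M$,
$$Y=\begin{pmatrix}Y_g&*\\0&Y_1\end{pmatrix},$$
where the pair belonging to the second block has linking module $D_1$ and has a pivot of size $d$.
\end{lemma}

\begin{proof}
Let $a$ be the pivot. Choose an integral $s\times e$ matrix $x$ whose columns lift the standard generators of $D_g=R^e/Y_g^{-1}R^e$. Then $Y(x,x)-Y_g$ is integral. We modify $x$ three times, always by columns in $M^\vee$.

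First, since $\theta$ is surjective, we can arrange that
\begin{equation}\label{lin}
Y(x,a)=(1_e\ \ 0),\qquad Y(a,x)=0.
\end{equation}

Second, we make $(a\ a'\ x)$ primitive. Let $Q$ be the free module $M/(a\ a')R^{2d}$, and let $\mathfrak m$ be a maximal ideal of $R$. The image of $M^\vee$ in $M/\mathfrak mM$ has dimension at least $s-\gamma(D)$. Passing to $\ker\theta$ lowers this by at most $2d$, and so does passing to $Q$. Hence the image of $\ker\theta$ in $Q/\mathfrak mQ$ has dimension at least $d\ge e$, for every $\mathfrak m$. By the Smith normal form, applied to each factor of $R$, the image of $\ker\theta$ in $Q$ contains $e$ members of a basis of $Q$. Adding columns from $\ker\theta$, we can make the corresponding $e\times e$ block of coordinates of $x$ equal to the identity. Then $(a\ a'\ x)$ is primitive, and \eqref{lin} still holds.

Third, put $T=Y_g-Y(x,x)$ and replace $x$ by $x+a\binom T0$. Since $Y(a,a)=0$, this preserves \eqref{lin} and adds $T$ to $Y(x,x)$. It also preserves the primitivity of $(a\ a'\ x)$. We now have $Y(x,x)=Y_g$.

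Let $M_1=\{y\in M\mid Y(y,x)=0\}$. Given $y\in M$, subtract an element of $xR^e$ so that its class lies in $D_1$. Then the row $Y(y,x)$ is integral. Since $Y_g^{-1}$ is integral, we can subtract a further element of $xR^e$ to make this row zero. Also $xR^e\cap M_1=0$, since $Y_g$ is invertible. Thus $M=xR^e\oplus M_1$, which gives the triangular form.

By Lemma 2.2(c), the second block is a pair. The module $M_1$ maps onto $D_1$, so the radical of $\lambda$ on $M_1$ is $M_1^\vee=M_1\cap M^\vee$, and the linking module is $D_1$. By \eqref{lin}, the columns of $a$ lie in $M_1^\vee$. As $(a\ a'\ x)$ is primitive, the map $y\mapsto(\theta(y),Y(y,x)^*)$ from $M^\vee$ to $R^{2d+e}$ is surjective. So $\theta$ is surjective on $M_1^\vee$, and $a$ is a pivot for the second block.
\end{proof}

We can now solve the factorization problem up to an error of bounded rank.

\begin{prop}
Let $S$ be a finite nonempty subset of $\Gamma_k\setminus\{1\}$. There is a constant $C$, depending only on $S$, with the following property. Let $n\ge k$, $h\in\Gamma_n$ and $g_1,\dots,g_m\in S$, and suppose that
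$$r_q(h)\le\sum_{i=1}^mr_q(g_i)\qquad\text{for every prime power }q.$$
Then there are conjugates $g_i'$ of $g_i$ in $\Gamma_n$ with $\rank(h-g_1'\cdots g_m')\le C$.
\end{prop}

\begin{proof}
Let $d=\max_{g\in S}r(g)$ and $t=k+8d$. Choose an even $N$ such that $N/2$ kills $D_g$ for all $g\in S$, and let $\kappa$ be as in Lemma 3.1. Put
$$c_1=10t+12\kappa+4,\qquad C=c_1+10t+8d+1.$$
If $n<5t$ then $\nu\le C$, and there is nothing to prove. So let $n\ge5t$. The orthogonal complement of $L_k$ in $L_t$ contains two mutually orthogonal frames, $(E_0,F_0)$ of size $3d$ and $(E,F)$ of size $d$.

Write $h=zh_0$ as in Lemma 1.3(b), and put $\sigma=\sum_ir(g_i)$. By Lemma 1.2,
$$r_q(h_0)\le\sum_ir_q(g_i)+10t,\qquad r(h_0)\le\sigma+10t.$$
So we may choose $b\ge0$ with
$$\sigma+c_1\le r(h_0)+2b\le\sigma+c_1+1.$$
Form the direct sum of $(X_{h_0},Y_{h_0})$ and $b$ copies of \eqref{hyp}. It has norm $h_0$ and linking module $D=D_{h_0}\perp\HH(N)^{\perp b}$, and the columns of its first matrix lie in $L_t^\perp$. Let $D'=D_{g_1}\perp\dots\perp D_{g_m}$. For $q\mid N$, Lemma 2.3 gives
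$$
a_q(D)-a_q(D')=r(h_0)+2b-\sigma-r_q(h_0)+\sum_ir_q(g_i)\ge c_1-10t=12\kappa+4.
$$
By Lemmas 3.1 and 2.4 we may change the pair so that its linking module is $D'\perp D''$, with $\gamma(D'')\le2$. The size and norm are unchanged, and the columns still lie in $L_t^\perp$.

Now add the pair \eqref{pivot}. We obtain a pair $(X,Y)$ of size $r(h_0)+2b+3d$, with a pivot of size $d$ and with norm $h_0z_0$, where $r(z_0)\le3d$. We apply Lemma 3.3 to $g_1,\dots,g_m$ in turn. At each stage, the size of the remaining pair exceeds the number of generators of its linking module by at least $c_1+3d-2\ge5d$, so the lemma applies. After a change of basis,
$$X=(X_1\ \cdots\ X_m\ X_{m+1}),$$
and $Y$ is block upper triangular. Its diagonal blocks are $Y_{g_1},\dots,Y_{g_m}$, followed by one block of size at most $c_1+3d+1$.

The matrices $X_i$ need not be primitive, so we make one more change. All columns of $X$ are orthogonal to $E$ and $F$. Let $E_i,F_i$ consist of the first $r(g_i)$ columns of $E,F$, and put
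$$\widetilde X=(X_1+E_1\ \ \cdots\ \ X_m+E_m\ \ X_{m+1}).$$
Then $\widetilde X^*J\widetilde X=X^*JX$, so $(\widetilde X,Y)$ is a pair. Since $\widetilde X-X$ has rank at most $d$,
$$\rank\bigl(\sN(\widetilde X,Y)-\sN(X,Y)\bigr)\le2d.$$
By Lemma 2.2(c), we have $\sN(\widetilde X,Y)=g_1'\cdots g_m'z_1$, where $r(z_1)\le c_1+3d+1$ and $g_i'=\sN(X_i+E_i,Y_{g_i})$.

The matrix $X_{g_i}$ is primitive, with columns in $L_k$. By \eqref{pair} it has the same Gram matrix as $X_i$. Lemma 1.4, for the frame $(E_i,F_i)$, and Lemma 2.2(b) now show that $g_i'$ is conjugate to $g_i$. Finally,
$$\rank(h-g_1'\cdots g_m')\le r(z)+r(z_0)+2d+r(z_1)\le C,$$
as required.
\end{proof}

\section{Word lengths}

From now on $k\ge3$, and $S$ is a finite subset of $\Gamma_k\setminus\{1\}$ containing a non-scalar element of $\Gamma_k$. For $n\ge k$, let $\Lambda_n$ be the normal closure of $S$ in $\Gamma_n$. For $h\in\Lambda_n$, let $\|h\|_{S,n}$ be the least number of $\Gamma_n$--conjugates of elements of $S\cup S^{-1}$ whose product is $h$. We put $\|h\|_{S,n}=\infty$ for $h\notin\Lambda_n$. For fixed $h$, this number does not increase with $n$.

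For $l\ge3$, the group $\Gamma_l$ contains, with finite index, the image of the integral points of the simply connected Chevalley group of type $A_{l-1}$, $C_l$ or $D_l$. Denote its root elements by $x_\alpha(t)$, $t\in\Z$. We use two known results.
\begin{description}
\item[(A)] Every element of this Chevalley group over $\Z$ is a product of root elements, whose number is bounded in terms of $l$ \cite{CK,Ta}.
\item[(B)] Every normal subgroup of $\Gamma_l$ is contained in $\{\pm1\}$ or has finite index. This is a case of the normal subgroup theorem \cite[Ch.~IV]{Ma}.
\end{description}

\begin{lemma}
For every $s$ there is a constant $c(S,s)$ such that $\|z\|_{S,n}\le c(S,s)$ for all $n\ge k$ and all $z\in\Lambda_n$ with $r(z)\le s$.
\end{lemma}

\begin{proof}
By Lemma 1.3(a) we may assume that $z\in\Gamma_l$, with $l=\min(n,\max(k,2s))$. There are finitely many such $l$, so we fix one. By (B), there is an integer $b>0$ with $x_\beta(b)\in\Lambda_l$ for all roots $\beta$.

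For every root $\alpha$ and every $t\in\Z$, the element $x_\alpha(2bt)$ is the commutator of some $x_\beta(b)$ with another root element. This is clear when $\alpha$ lies in a subsystem of type $A_2$. The remaining roots are the long roots of $C_l$, and for these we use the relation
$$[x_{e_i-e_j}(b),\,x_{e_i+e_j}(t)]=x_{2e_i}(\pm2bt)$$
and its analogue for the negative roots. Thus $\|x_\alpha(2bt)\|_{S,l}$ is bounded independently of $t$.

By (A), we can write $z=f_0\prod_ix_{\alpha_i}(t_i)$, with $f_0$ in a fixed finite set and with boundedly many factors. Reduce each $t_i$ modulo $2b$, and move the resulting factors $x_{\alpha_i}(2bt)$ to the right by conjugating them. We get $z=fw$, where $f$ lies in a fixed finite subset of $\Gamma_l$ and $\|w\|_{S,l}$ is bounded. As $z\in\Lambda_n$, we have $f\in\Lambda_n$. The length $\|f\|_{S,n}$ is at most its value at the first $n\ge l$ for which it is finite. Since there are finitely many $f$, the lemma follows.
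\end{proof}

For $h\in\Lambda_n$, let $\mu_S(h)$ be the least value of $\sum_{g\in S}m_g$, taken over nonnegative integers $m_g$ satisfying
\begin{equation}\label{ip}
r_q(h)\le\sum_{g\in S}m_g\,r_q(g)\qquad\text{for every prime power }q.
\end{equation}
Only finitely many of these inequalities are distinct. We can now prove our main theorem.

\begin{thm}
Let $\Gamma_n$ be $GL_n(\Z)$, $Sp_{2n}(\Z)$ or $O_{n,n}(\Z)$. Let $k\ge3$, and let $S$ be a finite subset of $\Gamma_k\setminus\{1\}$ containing a non-scalar element. There is a constant $c$, depending only on $S$, such that
$$\mu_S(h)\le\|h\|_{S,n}\le\mu_S(h)+c$$
for every $n\ge k$ and every $h$ in the normal closure of $S$ in $\Gamma_n$.

More precisely, given any solution $(m_g)$ of \eqref{ip}, one can write $h$ as a product of $m_g$ conjugates of each $g\in S$, in any prescribed order, followed by at most $c$ conjugates of elements of $S\cup S^{-1}$.
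\end{thm}

\begin{proof}
By Lemma 1.2, every word for $h$ gives a solution of \eqref{ip}. This proves the lower bound. Given a solution, list the elements of $S$ as $g_1,\dots,g_m$, with multiplicities $m_g$ and in the prescribed order. By Proposition 3.4, there are conjugates $g_i'$ for which $z=(g_1'\cdots g_m')^{-1}h$ has $r(z)\le C$. As $z\in\Lambda_n$, Lemma 4.1 applies, and we may take $c=c(S,C)$.
\end{proof}

\begin{corollary}
{\rm(a)} If $S=\{g\}$, then
$$\|h\|_{S,n}=\max_q\frac{r_q(h)}{r_q(g)}+O(1),$$
uniformly in $n$ and $h\in\Lambda_n$. The maximum is taken over those $q$ with $r_q(g)\ne0$.

{\rm(b)} For any $S$ as in the theorem, suppose that $h\in\Lambda_n$ is congruent, modulo every positive integer, to a word of length at most $m$ in the conjugates of $S\cup S^{-1}$. Then $\|h\|_{S,n}\le m+c$.
\end{corollary}

\begin{proof}
If $r_q(g)=0$, then $r_q$ vanishes on the normal closure of $g$. This gives (a). For (b), choose finitely many $q$ which account for all the inequalities \eqref{ip}, and take a modulus divisible by all of them. Since $r_q(h)$ depends only on $h$ modulo $q$, Lemma 1.2 gives $\mu_S(h)\le m$.
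\end{proof}

\begin{rmk}
Prime powers, and not only primes, are needed. Let $g\in GL_4(\Z)$ be the direct sum of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&4\\0&1\end{smallmatrix}\right)$. Then the length of $h$ is $\max(r_4(h),\,r(h)/2)+O(1)$.
\end{rmk}

\section{Connection with the Cartan--Dieudonn\'e theorem, and diameters}

Transvections and reflections satisfy $r(g)=1$, so at least $r(h)$ of them are needed to write $h$, even over $\Q$. We now see that requiring them to be integral costs only a bounded number of further factors.

\begin{corollary}
There is an absolute constant $c$ such that the following hold for all $n\ge3$.

{\rm(a)} Every $h\in SL_n(\Z)$ is a product of at most $\rank(1-h)+c$ conjugates of the elementary matrix $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\oplus1_{n-2}$.

{\rm(b)} Every $h\in Sp_{2n}(\Z)$ is a product of at most $\rank(1-h)+c$ transvections $T_v:x\mapsto x+(v,x)v$, with $v$ primitive.

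{\rm(c)} Let $W_n\subset O_{n,n}(\Z)$ be generated by the reflections in vectors $v$ with $(v,v)=2$. Every $h\in W_n$ is a product of at most $\rank(1-h)+c$ such reflections.
\end{corollary}

\begin{proof}
In each case let $S$ consist of one generator $g\in\Gamma_3$ of the stated kind. Then $r_q(g)=1$ for all $q$, so $\mu_S(h)=r(h)$.

In (a), the normal closure is $SL_n(\Z)$, and $g$ is conjugate to $g^{-1}$. The conjugates of $g$ under $GL_n(\Z)$ and $SL_n(\Z)$ are the same, since $g$ commutes with a matrix of determinant $-1$.

In (b), the normal closure is $Sp_{2n}(\Z)$. If $(v,w)=1$, then $(T_vT_w)^6=1$. Hence each of the boundedly many inverses allowed by Theorem 4.2 is a product of eleven transvections of the stated kind.

In (c), we have $g=g^{-1}$. Any vector of square $2$ can be moved into $L_2$, as in the proof of Lemma 1.3. Any two such vectors of $L_2$ are equivalent under $\Gamma_3$, by two applications of Lemma 1.4. So the normal closure of $g$ is $W_n$.
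\end{proof}

Part (b) can be read on a closed oriented surface of genus $n\ge3$. Every mapping class acts on first homology as some product of at most $2n+c$ right-handed Dehn twists about nonseparating curves.

Finally, we consider diameters. Let $S$ be as in Section 4, and suppose that for each prime $p$ some element of $S$ is nontrivial modulo $p$. This holds whenever $S$ normally generates $SL_k(\Z)$, $Sp_{2k}(\Z)$ or $W_k$. Put
$$
\tau(S)=\min\Bigl\{\sum_{g\in S}t_g\ \Big|\ t_g\in\mathbb R_{\ge0},\ \ \sum_{g\in S}t_g\,r_p(g)\ge1\text{ for all primes }p\Bigr\}.
$$
This is the value of a finite linear program, so it is a positive rational number. If $S=\{g\}$, it equals $1/\min_pr_p(g)$.

\begin{corollary}
Under these assumptions,
$$\max_{h\in\Lambda_n}\|h\|_{S,n}=\tau(S)\,\nu+O(1),$$
where $\nu=n$ for $GL_n(\Z)$ and $\nu=2n$ otherwise. The implied constant depends only on $S$.
\end{corollary}

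\begin{proof}
Let $(t_g)$ attain the minimum, and put $m_g=\lceil t_g\nu\rceil$. Since $r_{p^j}(g)\ge r_p(g)$ and $r_q(h)\le\nu$, these integers satisfy \eqref{ip} for every $h\in\Gamma_n$. The upper bound follows from Theorem 4.2.

For the lower bound, let $h_1\in GL_n(\Z)\subset\Gamma_n$ be the direct sum of $\lfloor n/2\rfloor$ matrices with characteristic polynomial $x^2-x+1$, together with a $1$ if $n$ is odd. Then $r_p(h_1)\ge\nu-2$ for every prime $p$. By Proposition 3.4, there is an $h\in\Lambda_n$ with $\rank(h_1-h)\le C$. Thus $r_p(h)\ge\nu-2-C$ for every $p$, and
$$\|h\|_{S,n}\ge\mu_S(h)\ge\tau(S)(\nu-2-C).$$
This completes the proof.
\end{proof}

\begin{rmk}
For example, let $T$ be a primitive symplectic transvection. The diameter of $Sp_{2n}(\Z)$ is $2n+O(1)$ for $S=\{T\}$. It is $4n+O(1)$ for $S=\{T^2,T^3\}$, and $3n+O(1)$ for $S=\{T^2,T^3,T^5\}$. In all these formulas the error term depends, through Lemma 4.1, on bounded generation in a group of fixed rank. Our argument does not give its exact value.
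\end{rmk}

\begin{thebibliography}{KLM}
\bibitem[BIP]{BIP} D.~Burago, S.~Ivanov and L.~Polterovich, \emph{Conjugation-invariant norms on groups of geometric origin}, in Groups of Diffeomorphisms, Adv. Stud. Pure Math. 52 (2008), 221--250.
\bibitem[Ca]{Ca} D.~Callan, \emph{The generation of $Sp(\mathbb F_2)$ by transvections}, J. Algebra 42 (1976), 378--390.
\bibitem[CK]{CK} D.~Carter and G.~Keller, \emph{Bounded elementary generation of $SL_n(\mathcal O)$}, Amer. J. Math. 105 (1983), 673--687.
\bibitem[DV]{DV} R.~K.~Dennis and L.~N.~Vaserstein, \emph{On a question of M.~Newman on the number of commutators}, J. Algebra 118 (1988), 150--161.
\bibitem[Di]{Di} J.~Dieudonn\'e, \emph{Sur les g\'en\'erateurs des groupes classiques}, Summa Brasil. Math. 3 (1955), 149--179.
\bibitem[GS]{GS} D.~Goldberg and F.~Shahidi, \emph{The tempered spectrum of quasi-split classical groups III: The odd orthogonal groups}, Forum Math. 26 (2014).
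\bibitem[KLM]{KLM} J.~K\c{e}dra, A.~Libman and B.~Martin, \emph{Strong and uniform boundedness of groups}, J. Topol. Anal. 15 (2023).
\bibitem[LS]{LS} M.~W.~Liebeck and A.~Shalev, \emph{Diameters of finite simple groups: sharp bounds and applications}, Ann. of Math. 154 (2001), 383--406.
\bibitem[Ma]{Ma} G.~A.~Margulis, \emph{Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.
\bibitem[MP]{MP} J.~McCammond and G.~Paolini, \emph{Factoring isometries of quadratic spaces into reflections}, J. Algebra 605 (2022).
\bibitem[Ni]{Ni} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980), 103--167.
\bibitem[OM]{OM} O.~T.~O'Meara, \emph{Introduction to Quadratic Forms}, Springer, 1963.
\bibitem[Sc]{Sc} P.~Scherk, \emph{On the decomposition of orthogonalities into symmetries}, Proc. Amer. Math. Soc. 1 (1950), 481--491.
\bibitem[Se]{Se} J.-P.~Serre, \emph{A Course in Arithmetic}, Springer, 1973.
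\bibitem[So]{So} A.~R.~Sourour, \emph{A factorization theorem for matrices}, Linear and Multilinear Algebra 19 (1986), 141--147.
\bibitem[Ta]{Ta} O.~I.~Tavgen, \emph{Bounded generation of Chevalley groups over rings of algebraic $S$-integers}, Math. USSR Izv. 36 (1991), 101--128.
\bibitem[T1]{T1} A.~A.~Trost, \emph{Explicit strong boundedness for higher rank symplectic groups}, J. Algebra 604 (2022).
\bibitem[T2]{T2} A.~A.~Trost, \emph{Stability, bounded generation and strong boundedness}, preprint, 2023.
\bibitem[W1]{CW} C.~T.~C.~Wall, \emph{Quadratic forms on finite groups, and related topics}, Topology 2 (1963), 281--298.
\bibitem[W2]{GW} G.~E.~Wall, \emph{On the conjugacy classes in the unitary, symplectic and orthogonal groups}, J. Austral. Math. Soc. 3 (1963), 1--62.
\end{thebibliography}

\centerline{AMS Subject classification: 20H05, 11E57, 20F05}
\end{document}
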